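\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{THEO}{Theorem}
\newtheorem{THEOQ}{Theorem}
\renewcommand{\theTHEOQ}{\Alph{THEOQ}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bCP}{\mathbb{CP}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\T}{\mathsf T}
\newcommand{\sv}{\mathsf s}
\numberwithin{equation}{section}

\begin{document}

\title[The uniform law for level crossings]
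{Level crossings in random matrices:\\ the uniform law under a second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a generic $n\times n$ pencil $A+\lambda B$ degenerates at $n(n-1)$
points of the Riemann sphere, called level crossings. Shapiro proved that these
points become uniformly distributed when $A$ and $B$ are independent $GUE$ matrices.
We prove the same law for independent i.i.d., real symmetric or complex Hermitian
matrices with arbitrary centered entries of unit variance. No density and no higher
moment is assumed, so Bernoulli entries are included.

The main step is a polynomial lower bound for the smallest eigenvalue gap of an
elliptic or complex symmetric random matrix. It implies that the normalized
logarithm of the discriminant tends to $-1/4$.

We also prove that the mean distribution of level crossings of a $GOE$ pencil is
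exactly uniform for every $n\ge2$, as conjectured by Gr{\o}sfjeld, Shapiro and
Zarembo.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $A,B$ be complex $n\times n$ matrices and put $N=n(n-1)$. The discriminant of
the characteristic polynomial of $\al A+\beta B$ is a binary form of degree $N$.
If this form is not identically zero, the pencil is called \emph{nondegenerate},
and the $N$ zeros $\la=\beta/\al\in\bCP^1$ are its \emph{level crossings}. We write
$\mu_n$ for their normalized counting measure, with multiplicities, and
\[
 d\si=\frac{dx\,dy}{\pi(1+|\la|^2)^2},\qquad \la=x+iy,
\]
for the uniform probability measure on the sphere. For a degenerate pencil we set
$\mu_n=\si$.

Gr{\o}sfjeld, Shapiro and Zarembo \cite{GSZ} showed that $\bE\mu_n=\si$ for complex
Ginibre pencils and for $GOE_2$ pencils. They conjectured that this identity holds
for $GOE_n$ pencils of every size, and that it holds in the limit for real Ginibre
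pencils \cite[Conjectures 1 and 3]{GSZ}. The strongest limit theorem we know of is
the following.

\begin{THEOQ}[{Shapiro \cite[\S6]{Sh}}]\label{th:Sh}
For independent $GUE_n$ matrices $A_n,B_n$ one has $\mu_n\to\si$ weakly in
probability. This remains true for Gaussian pencils whose normalized members are
complex elliptic Ginibre matrices.
\end{THEOQ}

The proof uses the determinantal structure of the eigenvalues. For $GOE$ pencils,
and for i.i.d.\ pencils with four moments, \cite[\S7]{Sh} obtains the same limit
only under unproved spectral hypotheses. Our aim is to establish the uniform law
with the moment assumption of the circular and semicircle laws, namely finite
variance.

\subsection{The mechanism}\label{ss:mech}
For a matrix $M$ with eigenvalues $\zeta_1,\dots,\zeta_n$ put
\[
 \Lambda(M)=\frac1N\sum_{i\ne j}\log|\zeta_i-\zeta_j|,
 \qquad\text{and let}\qquad
 \widehat C_n(\la)=\frac{A_n+\la B_n}{\sqrt{1+|\la|^2}}.
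\]
Our matrices have entries of variance one, and we divide by $\sqrt n$ explicitly.
Let $P^\mu(\la)$ be the integral against $\mu$ of the logarithm of the chordal
distance from $\la$, on the sphere of diameter one. We use two facts from
\cite[\S2]{Sh}. Every probability measure $\mu$ on $\bCP^1$ satisfies
\begin{equation}\label{eq:pot}
 \int P^\mu\,d\si=-\tfrac12,\qquad \|P^\mu\|_{L^2(\si)}\le C,\qquad
 \mu-\si=\tfrac1{2\pi}\Delta P^\mu ,
\end{equation}
with an absolute constant $C$. For every nondegenerate pencil,
\begin{equation}\label{eq:key}
 P^{\mu_n}(\la)-\Lambda\bigl(\widehat C_n(\la)/\sqrt n\bigr)
 \quad\text{does not depend on }\la .
\end{equation}

For $\tau=|\tau|e^{2i\phi}$ with $|\tau|<1$, let $\Ell_\tau$ be the uniform law on
the ellipse with semi-axes $1\pm|\tau|$, rotated by $\phi$. Its logarithmic energy
is computed in \cite[\S4]{Sh}:
\begin{equation}\label{eq:quarter}
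 \iint\log|z-w|\,d\Ell_\tau(z)\,d\Ell_\tau(w)=-\tfrac14 .
\end{equation}
One therefore expects $\Lambda(\widehat C_n(\la)/\sqrt n)\to-\frac14$, which would
give the uniform law. Convergence of the spectral distribution is not enough for
this, since a single gap of size $e^{-cn^2}$ changes $\Lambda$ by a constant.
For random signs one even has $\bE\Lambda=-\infty$ when $n\ge3$, so the criterion
of \cite[\S5]{Sh}, which requires convergence of $\bE\Lambda$, cannot apply. We
bound the smallest gap and argue in probability.

\subsection{The key estimate}
\begin{definition}\label{def:adm}
A random $n\times n$ matrix $X=X_n$ is \emph{elliptic} if
\begin{itemize}
\item the pairs $(X_{ij},X_{ji})$, $i<j$, are independent copies of a fixed random
vector $(\xi_1,\xi_2)\in\bC^2$ with $\bE\xi_s=0$ and $\bE|\xi_s|^2=1$;
\item the diagonal is independent of these pairs, and
$n^{-2}\sum_i|X_{ii}|^2\to0$ in probability.
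\end{itemize}
It is \emph{admissible} if, in addition, one of the following holds:
\begin{itemize}
\item[(N)] the covariance of $(\xi_1,\xi_2)$, as a vector in $\bR^4$, is nonsingular;
\item[(S)] $\xi_1=\xi_2$, and the covariance of $\xi_1$, as a vector in $\bR^2$, is
nonsingular.
\end{itemize}
In both cases $\tau:=\bE\xi_1\xi_2$ satisfies $|\tau|<1$.
\end{definition}

\begin{THEO}\label{th:energy}
Let $X$ be an admissible elliptic matrix, and let $\zeta_1,\dots,\zeta_n$ be the
eigenvalues of $M=X/\sqrt n$. As $n\to\infty$:
\begin{enumerate}
\item[(a)] $\min_{i\ne j}|\zeta_i-\zeta_j|>n^{-30}$ with probability tending to one;
\item[(b)] $\frac1n\sum_i\delta_{\zeta_i}\to\Ell_\tau$ weakly in probability;
\item[(c)] $\Lambda(M)\to-\frac14$ in probability.
\end{enumerate}
\end{THEO}

Polynomial gap bounds for discrete entries are due to Nguyen, Tao and Vu \cite{NTV}
for subgaussian Hermitian matrices, and to Ge \cite{Ge} and Luh and O'Rourke
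\cite{LO} for real i.i.d.\ matrices. The latter bounds require
$\|X\|=O(\sqrt n)$, in effect a fourth moment. We know of no earlier bound covering
non-Hermitian matrices with discrete, dependent mirror entries. Part (b) is known in
many cases: see \cite{TV} for i.i.d.\ entries, \cite{NO} for a large family of
elliptic matrices, and \cite{Ha} for polynomials in Wigner matrices with bounded
densities and $2+\eps$ moments. We obtain it on the way to (c).

The proof of (a) has two parts. We first show that solutions of $(M-z)u=0$ have no
arithmetic structure at any large polynomial scale, even if a few equations are
omitted. This is a variant of the least common denominator method of Rudelson and
Vershynin \cite{RV}, with rows sacrificed to gain independence as in \cite{Ve}.
Combined with the decoupling of quadratic forms \cite{CTV,Ve}, it shows that a Schur
complement of $M-z$ falls in a disc of radius $\eps$ with probability at most
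$n^C\eps^2$. The exponent $2$ is what allows us to apply this bound twice, as in
Minami's estimate \cite{Mi}, and then integrate over $z$.

\subsection{Main results}\leavevmode

\smallskip\noindent
\textbf{(1) The uniform law under a second moment.}

\begin{THEO}\label{th:main}
Suppose that $\widehat C_n(\la)$ is an admissible elliptic matrix for almost every
$\la\in\bC$. Then the pencil is nondegenerate with probability tending to one, and
$\mu_n\to\si$ weakly in probability.

The hypothesis holds when $A_n$ and $B_n$ are independent elliptic matrices, possibly
with different entry laws, in each of the following cases:
\begin{enumerate}
\item[(i)] both have i.i.d.\ entries, real or complex;
\item[(ii)] both are real symmetric;
\item[(iii)] both are Hermitian, and neither off-diagonal law is carried by a line
in $\bC$;
\item[(iv)] one is as in {\rm(i)} and the other as in {\rm(iii)}.
\end{enumerate}
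\end{THEO}

This contains Theorem~\ref{th:Sh}. It also gives the conclusions of both conditional
theorems of \cite[\S7]{Sh} without their spectral hypotheses, and with two moments in
place of four. For real Gaussian entries, case (i) proves
\cite[Conjecture~3]{GSZ}.

\smallskip\noindent
\textbf{(2) The exact law in the orthogonal class.}

\begin{THEO}\label{th:GOE}
If $A,B$ are independent $GOE_n$ matrices, then $\bE\mu_n=\si$ for every $n\ge2$.
\end{THEO}

This is \cite[Conjecture~1]{GSZ}, which is restated as an open problem in \cite{Sh}.
Its proof is independent of the rest of the paper.

\smallskip\noindent
\textbf{(3) Diagonal deformation.}
Multiply the diagonals of two independent $GOE_n$ matrices by $s_n$. If
$s_n=o(\sqrt n)$, the resulting matrices are still elliptic, so $\mu_n\to\si$ by
Theorem~\ref{th:main}(ii). Thus no departure from the uniform law occurs below the
scale $\sqrt n$ at which a crossover is conjectured in \cite[\S8]{Sh}.

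\subsection{Organization}
After the preliminary bounds of \S\ref{sec:apriori}, we exclude arithmetic structure
in \S\ref{sec:res}. Theorem~\ref{th:energy}(a) is proved in \S\ref{sec:gap}, and parts
(b) and (c) in \S\ref{sec:energy}. Theorems~\ref{th:main} and \ref{th:GOE} are proved
in \S\ref{sec:uniform} and \S\ref{sec:GOE}. Some remaining questions are collected in
\S\ref{sec:problems}.

\section{A priori estimates}\label{sec:apriori}

In \S\S\ref{sec:apriori}--\ref{sec:energy}, $X$ is admissible, $M=X/\sqrt n$, $n$ is
large, and $\ell=\log n$. Positive constants $c,C$ depend only on the law of
$(\xi_1,\xi_2)$. We abbreviate ``with probability tending to one'' to w.h.p.
The submatrix with rows in $I$ and columns in $J$ is $M_{I,J}$, and $M_T=M_{T,T}$.
The product $v\cdot w=\sum v_sw_s$ is bilinear. No exponent has been optimized.

\subsection{Characteristic functions}
Put $q=2$ in case (N) and $q=1$ in case (S). Write $M^{(1)}=M$ and $M^{(2)}=M^\T$,
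and similarly for $X$. The index $s$ always runs over $1\le s\le q$. The vector
\[
 \mathbf x_{ij}=\bigl(X^{(s)}_{ij}\bigr)_{s}\in\bC^q
\]
has the law of some $\xi^+$ for $i<j$ and of some $\xi^-$ for $i>j$. Both have
nonsingular real covariance. Let $\tilde\xi^\pm$ be the difference of two independent
copies of $\xi^\pm$. In the spirit of \cite{TV0}, define for $w\in\bC^q$
\[
 d_\pm(w)=\Bigl(\bE\sin^2\bigl(\tfrac12\Re(\tilde\xi^\pm\cdot w)\bigr)\Bigr)^{1/2},
 \qquad d=\min(d_+,d_-).
\]
The squared modulus of the characteristic function equals $1-2d_\pm^2$, so
\begin{equation}\label{eq:cf}
 \bigl|\bE e^{i\Re(\xi^\pm\cdot w)}\bigr|\le e^{-d_\pm(w)^2}.
\end{equation}
By Minkowski's inequality the even functions $d_\pm$ are subadditive. Moreover,
\begin{equation}\label{eq:d}
 d_\pm(w)\le\min(1,C|w|),\qquad d_\pm(w)\ge c|w|\quad\text{for }|w|\le c_0 ,
\end{equation}
for some $c_0>0$. The lower bound follows from the second-order expansion of the
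characteristic function. In particular $d_\pm$ and $d$ are Lipschitz.

We use Esseen's inequality \cite[Lemma~7.17]{TVb}: for a random vector $Y\in\bC^k$,
\begin{equation}\label{eq:esseen}
 \sup_a\bP(|Y-a|\le\eps)\le C_k\,\eps^{2k}\int_{|\theta|\le1/\eps}
 \bigl|\bE e^{i\Re(\theta\cdot Y)}\bigr|\,d\theta .
\end{equation}
A \emph{$\rho$-random subset} $J$ contains each index independently with probability
$\rho$. For $a_j\in[0,1]$ we have $1-e^{-a_j}\ge a_j/2$, and hence
\begin{equation}\label{eq:subset}
 \bE\exp\Bigl(-\sum_{j\in J}a_j\Bigr)\le\exp\Bigl(-\frac\rho2\sum_ja_j\Bigr).
\end{equation}

\subsection{Norms and spread vectors}
With only two moments, $\|M\|$ can be almost as large as $\sqrt n$. However, only a
few rows are responsible for this.

\begin{lemma}\label{lem:norm}
Put $K=\ell^4$. The following hold w.h.p., for each $s$.
\begin{enumerate}
\item[(i)] $\|M\|_{HS}\le2\sqrt n$.
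\item[(ii)] There is a set $H$, the same for each $s$, with $|H|\le n/\ell^3$ and
$\|M^{(s)}_{H^c,[n]}\|\le K$.
\item[(iii)] $\|M^{(s)}_{F^c,F}\,v\|\ge c\|v\|$ whenever $|F|\le n/\ell^2$ and
$v\in\bC^F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from the law of large numbers and the assumption on the diagonal.

(ii) Call $\{i,j\}$ large if $|(X_{ij},X_{ji})|>\sqrt n\,\ell^2$, allowing $i=j$.
Let $H$ be the union of the large pairs. By Markov's inequality,
$|H|\le n/\ell^3$ w.h.p. Set the entries of all large pairs to zero. This changes no
row or column outside $H$. The new matrix has a diagonal of norm at most
$\sqrt n\,\ell^2$, and the mean of its off-diagonal part has norm at most $2\sqrt n$.

What remains is a sum of independent centered matrices, one for each pair, of norm
at most $R=2\sqrt n\,\ell^2$ and with variance parameter at most $n$. By the matrix
Bernstein inequality \cite[Thm.~1.6]{Tr}, its norm exceeds $t$ with probability at
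most $2n\exp(-t^2/(2n+2Rt/3))$. Take $t=C\sqrt n\,\ell^3$.

(iii) Fix $F$ and a unit vector $v\in\bC^F$. The variables
$Y_i=\sum_{j\in F}X^{(s)}_{ij}v_j$, $i\notin F$, are independent. By \eqref{eq:cf} and
\eqref{eq:d}, $|\bE e^{ic_0\Re Y_i}|\le e^{-c}$, and so $\bP(|Y_i|\ge c)\ge c$.
Chernoff's bound gives $\|M^{(s)}_{F^c,F}v\|\ge c$ outside an event of probability
$e^{-cn}$. There are $e^{O(n/\ell)}$ choices of $F$ and of a point in a $1/n$-net of
the unit sphere of $\bC^F$. A union bound and (i) finish the proof.
\end{proof}

Call a unit vector \emph{spread} if at least $n/\ell^3$ of its coordinates have
modulus at least $1/(\ell^5\sqrt n)$.

\begin{lemma}\label{lem:spread}
Assume the conclusions of Lemma~\ref{lem:norm}. Let $E\supset H$ with
$|E|\le3n/\ell^3$, let $z\in\bC$, and put $Z=|z|+K$. If $u\ne0$ and
$(M^{(s)}-z)u$ is supported in $E$, then $\|u\|\le CZ\|u_{E^c}\|$ and
$u_{E^c}/\|u_{E^c}\|$ is spread.
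\end{lemma}

\begin{proof}
Write $w=u_{E^c}$. The equations outside $E$ give $|z|\,\|w\|\le K\|u\|$, so
$Z\|w\|\le2K\|u\|$. If $F\supset E$ and $|F|\le n/\ell^2$, the equations outside $F$
give
\[
 c\|u_F\|\le\|M^{(s)}_{F^c,F}u_F\|=\|(z-M^{(s)}_{F^c})u_{F^c}\|\le Z\|u_{F^c}\|.
\]
Thus $\|u\|\le CZ\|u_{F^c}\|$, and $F=E$ gives the first claim. Now let $F$ consist of
$E$ and the positions of the $\lceil n/\ell^3\rceil$ largest coordinates of $w$. Then
$\|u_{F^c}\|\ge c\|w\|/K$. So some coordinate outside $F$ has modulus at least
$c\|w\|/(K\sqrt n)$, and the same is true of all the larger ones.
\end{proof}

\section{Absence of resonances}\label{sec:res}

We regard $u=(u^s)_s\in(\bC^T)^q$ as a vector with coordinates
$u_j=(u^s_j)_s\in\bC^q$, $j\in T$. In case (N) its two components will be a right and
a left approximate null vector.

\begin{definition}\label{def:reg}
Let $T\subset[n]$ with $|T|\ge n-2$. The matrix $M_T$ is \emph{regular} if
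$\|M_T\|_{HS}\le2\sqrt n$ and the following holds. Suppose that $|z|\le3\sqrt n$, that
$E\subset T$ has $|E|\le n/\ell^3$, and that each $(M_T^{(s)}-z)u^s$ is supported in
$E$. If $n^2\le\|u\|\le n^{400}$, then
\[
 \sum_{j\in T\setminus E}d(u_j)^2>n^{1/10}.
\]
\end{definition}

\begin{proposition}\label{prop:reg}
W.h.p.\ all the matrices $M_T$ with $|T|\ge n-2$ are regular.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a fixed equation.}
Suppose that the conclusions of Lemma~\ref{lem:norm} hold, but that $T,z,E,u$ violate
Definition~\ref{def:reg}. Extend $u$ by zero, and add $H$, $T^c$ and the index $1$ to
$E$. Now $|E|\le3n/\ell^3$, and $(M^{(s)}-z)u^s$ is supported in $E$. Put $L=E^c$, so
that $\|M_L\|\le K$.

By Lemma~\ref{lem:spread} we can write $u^s_L=\theta_sw^s$ with $w^s$ spread. If
$u^s=0$, we take $\theta_s=0$ and obtain $w^s$ from any nonzero solution of the
equations outside $E$; one exists because $E\ne\emptyset$. The same lemma gives
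$n\le|\theta|\le n^{400}$. With the notation
\[
 \theta w_j=(\theta_sw^s_j)_s,\qquad \Psi_w(\theta)=\sum_{j\in L}d(\theta w_j)^2,
\]
we have $\Psi_w(\theta)\le n^{1/10}$. Also $b^s:=(M_L^{(s)}-z)w^s$ has norm at most
$4\sqrt n$ and lies in the column span of $M^{(s)}_{L,E}$, whose dimension is at most
$|E|$.

Fix $E$, for which there are at most $2^n$ choices. Condition on the diagonal and on
all entries with an index in $E$. Round $z$ and the $b^s$ to points of
$n^{-500}$-nets of their ranges. This leaves $n^{O(|E|)}=e^{o(n)}$ choices. It
therefore suffices to prove, for fixed $z$ and $b^s$, that the following event has
probability at most $n^{-n/30}$:
\begin{quote}
$\|M_L\|\le K$, and there are spread vectors $w^s\in\bC^L$ such that
\begin{equation}\label{eq:approx}
 \|(M_L^{(s)}-z)w^s-b^s\|\le2n^{-500}\quad\text{for each }s,
\end{equation}
and $\Psi_w(\theta)\le n^{1/10}$ for some $\theta$ with $n\le|\theta|\le n^{400}$.
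\end{quote}

Put $Z=|z|+K\le4\sqrt n$. On this event $w^s$ lies in a fixed ball $\mathcal B_s$ of
radius $4K/Z$. Its center is $0$ if $|z|\le K$. Otherwise its center is $-b^s/z$, by
\eqref{eq:approx}.

Let $D_0=Zn^{1/10}\le n$, and let $D(w)$ be the least value of $|\theta|\ge D_0$ for
which $\Psi_w(\theta)\le n^{1/10}$. For $D=2^kD_0\le n^{400}$, $k\ge0$, let
$\mathcal W_D$ be the set of tuples of spread vectors $w^s\in\mathcal B_s$ with
$D\le D(w)<2D$. There are $O(\ell)$ values of $D$. Fix one and put
\[
 \eps=n^{1/20}/D,\qquad \eta=Z\eps,\qquad \eta_*=\max(\eta,n^{-1/4}).
\]
Note that $n^{-400}\le\eta\le n^{-1/20}$ and $1/\eta<D$.

\smallskip
\emph{Step 2: the set $\mathcal W_D$ can be divided into at most
$(\ell^C\eta_*^2\eta^{-2q})^n$ cells of diameter at most $C\eps$.}
Let $w\in\mathcal W_D$. Since $\Psi_w^{1/2}$ is $C$-Lipschitz, there is $\theta$ with
Gaussian integer coordinates such that $D/2\le|\theta|\le3D$ and
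$\Psi_w(\theta)^{1/2}\le2n^{1/20}$. Record the following data:
\begin{itemize}
\item $\theta$, and an index $s$ with $|\theta_s|\ge D/4$;
\item signs $\kappa_j$ such that $d(\theta w_j)=d_{\kappa_j}(\theta w_j)$, $j\in L$;
\item for each $j$, the square containing $\theta_sw^s_j$ in a grid of mesh $c_0/2$
in $\bC$;
\item if $q=2$, a nearest point to the other component of $w$ in a fixed $\eps$-net
of its ball.
\end{itemize}
A cell consists of the vectors with the same data.

The first two items take at most $n^C2^n$ values. The vector $\theta_sw^s$ lies in a
given ball of radius $12DK/Z=12Kn^{1/20}/\eta$. By comparison of volumes, the third
item takes at most
\[
 \bigl(C+CKn^{-9/20}/\eta\bigr)^{2n}\le(C\eta_*/\eta)^{2n}
\]
values. The last item takes at most $(9K/\eta)^{2n}$ values. This proves the bound on
the number of cells.

If $w,w'$ lie in one cell, subadditivity gives
\[
 \Bigl(\sum_jd_{\kappa_j}\bigl(\theta w_j-\theta w'_j\bigr)^2\Bigr)^{1/2}
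 \le4n^{1/20}.
\]
When $q=2$, the component of $\theta w-\theta w'$ other than $s$ has norm at most
$6D\eps=6n^{1/20}$. Replacing it by zero changes the left side by at most
$Cn^{1/20}$. The coordinates of component $s$ have modulus at most $c_0$. Hence
\eqref{eq:d} gives $|\theta_s|\,\|w^s-w'^s\|\le Cn^{1/20}$, and
$\|w-w'\|\le C\eps$.

\smallskip
\emph{Step 3: a Fourier integral.}
Set $\al=10^{-6}$ and fix $w\in\mathcal W_D$. For any signs $\kappa=(\kappa_j)$ put
$\Psi^\kappa(\theta)=\sum_{j\in L}d_{\kappa_j}(\theta w_j)^2\ge\Psi_w(\theta)$. We
claim that
\begin{equation}\label{eq:integral}
 \int_{|\theta|\le1/\eta}e^{-\al\Psi^\kappa(\theta)/2}\,d\theta
 \le\mathcal I:=\ell^Cn^{-1/10}\eta_*^{-2}.
\end{equation}
Observe that $n^{-1/10}\eta_*^{-2}\ge1$.

Let $|\theta|\le r_0:=\sqrt n/\ell^2$, and choose $s$ with $|\theta_s|\ge|\theta|/2$.
At most $n/(2\ell^3)$ indices have $|w_j|>2\ell^{3/2}/\sqrt n$. Since $w^s$ is spread,
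at least $n/(2\ell^3)$ indices satisfy
$|\theta|/(2\ell^5\sqrt n)\le|\theta w_j|\le c_0$. By \eqref{eq:d},
\[
 \Psi^\kappa(\theta)\ge|\theta|^2/\ell^{14}\qquad\text{for }|\theta|\le r_0 .
\]
Now take any closed ball of diameter $r_0$, and let $\theta_0$ minimize $\Psi^\kappa$
on it. For $\theta$ in this ball, subadditivity gives
\[
 |\theta-\theta_0|^2/\ell^{14}\le\Psi^\kappa(\theta-\theta_0)\le4\Psi^\kappa(\theta).
\]
So each such ball contributes at most $\ell^C$ to the integral.

If $\eta\ge n^{-1/4}$, one ball covers the domain, and \eqref{eq:integral} follows.
If $\eta<n^{-1/4}$, then $\mathcal I=\ell^Cn^{2/5}$. The region $|\theta|\le D_0$ is
covered by $C(1+D_0/r_0)^4\le\ell^Cn^{2/5}$ balls. On the rest of the domain
$D_0\le|\theta|<D(w)$, so $\Psi^\kappa>n^{1/10}$ and the contribution is $o(1)$. This
proves \eqref{eq:integral}.

\smallskip
\emph{Step 4: the probability of one cell.}
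Fix a cell and a member $w$ of it. For $i\in L$ let $\kappa^i_j=+$ if $j\ge i$ and
$\kappa^i_j=-$ otherwise. For $J\subset L$ put
\[
 \mathcal I_i(J)=\int_{|\theta|\le1/\eta}
 \exp\Bigl(-\sum_{j\in J}d_{\kappa^i_j}(\theta w_j)^2\Bigr)d\theta .
\]
For an $\al$-random subset $J$, \eqref{eq:subset} and \eqref{eq:integral} give
$\bE\,\mathcal I_i(J)\le\mathcal I$. By Markov's inequality there is a deterministic
$J$ with $|J|\le2\al n$ and $\sum_i\mathcal I_i(J)\le2n\mathcal I$. Then
$\mathcal I_i(J)\le2\mathcal I/\al$ for all but $\al n$ indices $i$.

Suppose that $\|M_L\|\le K$ and that some member of the cell satisfies
\eqref{eq:approx}. Then $w$ satisfies it with error $CZ\eps=C\eta$. Consequently the
vectors
\[
 Y_i=\Bigl(\bigl((X_L^{(s)}-\sqrt n\,z)w^s-\sqrt n\,b^s\bigr)_i\Bigr)_s\in\bC^q
\]
satisfy $|Y_i|\le C\eta$ for all but $\al n$ indices. Hence there is a set
$R\subset L\setminus J$ of $\lceil(1-5\al)n\rceil$ indices on which both
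$|Y_i|\le C\eta$ and $\mathcal I_i(J)\le2\mathcal I/\al$.

Fix $R$, for which there are at most $2^n$ choices, and condition also on
$M_{L\setminus J}$. For $i\in R$, the vector $Y_i$ is a constant plus
$\bigl(\sum_{j\in J}X^{(s)}_{ij}w^s_j\bigr)_s$. These sums are independent, because
they involve different unordered pairs $\{i,j\}$. By \eqref{eq:cf} and
\eqref{eq:esseen}, each event $|Y_i|\le C\eta$ has probability at most
$C\eta^{2q}\mathcal I$. So the cell contains a solution with probability at most
$(C\mathcal I)^n\eta^{2q(1-5\al)n}$.

Multiplying by the number of cells, we obtain
\[
 \bigl(\ell^Cn^{-1/10}\eta^{-10q\al}\bigr)^n
 \le\bigl(\ell^Cn^{-1/10+8000\al}\bigr)^n\le n^{-n/20}.
\]
Summation over $D$ gives the bound required in Step 1.
\end{proof}

\section{Schur complements and the smallest gap}\label{sec:gap}

\subsection{A Wegner estimate without a density}

\begin{proposition}\label{prop:wegner}
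Let $|T|\ge n-2$, $k\notin T$ and $|z|\le3\sqrt n$. Condition on $M_T$ and on the
diagonal of $M$. Assume that $M_T$ is regular and that $G=(M_T-z)^{-1}$ exists. Then
$f=M_{kk}-z-M_{k,T}GM_{T,k}$ satisfies
\begin{align}
 \bP(|f|\le\eps\|G\|)&\le Cn^6\eps &&\text{for }\eps\ge n^{-200},\label{eq:W1}\\
 \bP(|f|\le\eps)&\le Cn^{10}\eps^2 &&\text{for }\eps\ge n^{-90}.\label{eq:W2}
\end{align}
\end{proposition}

\begin{proof}
Put $x=(X_{kj})_{j\in T}$, $y=(X_{jk})_{j\in T}$ and $Q=x^\T Gy$, so that
$f=M_{kk}-z-Q/n$. We estimate $\varphi(\theta)=\bE e^{i\Re(\theta Q)}$ for those
$\theta\in\bC$ for which $t:=|\theta|\,\|G\|\le n^{200}$.

Let $J\subset T$. Subtract from $(x_j,y_j)_{j\in J}$ an independent copy, extend the
result by zero, and call it $(\tilde x,\tilde y)$. Put
\[
 u=\theta\,(G\tilde y,\,G^\T\tilde x)\quad\text{in case (N)},\qquad
 u=2\theta\,G\tilde y\quad\text{in case (S)}.
\]
Apply the Cauchy--Schwarz inequality in the variables outside $J$. The terms of $Q$
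involving only those variables cancel, and the terms involving only $J$ contribute a
factor of modulus one. The mixed terms give $\sum_{j\notin J}\mathbf x_{kj}\cdot u_j$.
Therefore
\[
 |\varphi(\theta)|^2
 \le\bE\prod_{j\in T\setminus J}
 \bigl|\bE_{\mathbf x_{kj}}e^{i\Re(\mathbf x_{kj}\cdot u_j)}\bigr|
 \le\bE\exp\Bigl(-\sum_{j\in T\setminus J}d(u_j)^2\Bigr).
\]
We average this over an $n^{-1/20}$-random subset $J$.

Each $(M_T^{(s)}-z)u^s$ is supported in $J$, and $|J|\le n/\ell^3$ outside an event of
probability $e^{-\sqrt n}$. Also $\bE\|u\|^2\le Cnt^2$, so
$\bP(\|u\|>n^{400})\le Cn^{-399}$. Regularity now gives
\begin{equation}\label{eq:phi}
 |\varphi(\theta)|^2\le\bP(\|u\|<n^2)+Cn^{-399}.
\end{equation}
We bound the first term in two ways.

Since $\|M_T-z\|\le n$, we have $\|u\|\ge|\theta|\,\|\tilde y\|/n$. Moreover
$\bP(\|\tilde y\|<c)\le(1-cn^{-1/20})^{n-2}$. Hence
\begin{equation}\label{eq:phi1}
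 |\varphi(\theta)|\le Cn^{-199}\qquad\text{if }|\theta|\ge n^4 .
\end{equation}

Next choose a row of $G$, say the $i$th, of norm at least $\|G\|/\sqrt n$. Let $g$ be
this row, normalized and written as a column. Then $(M_T^\T-z)g$ is supported in
$\{i\}$. Apply regularity to $(0,\omega g)$ in case (N) and to $\omega g$ in case (S).
Together with \eqref{eq:cf} and \eqref{eq:subset}, this gives
\[
 \bigl|\bE e^{i\Re(\omega\,g\cdot\tilde y)}\bigr|\le e^{-n^{1/20}/2}
 \qquad\text{for }n^2\le|\omega|\le n^{400}.
\]
By \eqref{eq:esseen}, $\bP(|g\cdot\tilde y|\le r)\le Cn^4r^2$ for $r\ge n^{-400}$.
Since $\|u\|\ge t\,|g\cdot\tilde y|/\sqrt n$, we may take $r=n^3/t$ and conclude from
\eqref{eq:phi} that
\begin{equation}\label{eq:phi2}
 |\varphi(\theta)|\le Cn^5/t .
\end{equation}

By \eqref{eq:esseen} and \eqref{eq:phi2}, for every $a\in\bC$,
\begin{equation}\label{eq:Q1}
 \bP(|Q-a|\le\eps\|G\|)\le Cn^5\eps\qquad(\eps\ge n^{-200}),
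\end{equation}
which gives \eqref{eq:W1}. Now let $\eps\ge n^{-90}$. If $\|G\|\le n^{200}\eps$, then
\eqref{eq:esseen} and \eqref{eq:phi1} give
$\bP(|Q-a|\le\eps)\le C(n^8\eps^2+n^{-199})$. Otherwise \eqref{eq:Q1} bounds this
probability by $Cn^{-195}$. Both bounds are at most $Cn^8\eps^2$, and \eqref{eq:W2}
follows.
\end{proof}

Let $\mathcal R$ be the event of Proposition~\ref{prop:reg}. All but countably many
$z$ are almost surely not an eigenvalue of any principal submatrix of $M$. Only such
$z$ are used in the rest of this section. Let $f_k$ be the Schur complement $f$ for
$T=[n]\setminus\{k\}$, and let $f_{kl}$ be the one for $T=[n]\setminus\{k,l\}$ and the
index $l$.

\begin{lemma}\label{lem:Gamma}
Let $\Gamma$ be the set of $z$ with $|z|\le3\sqrt n$ and
$\|(M-z)^{-1}\|\le n^{80}$. W.h.p.\ the complement of $\Gamma$ in this disc has area
at most $n^{-69}$.
\end{lemma}

\begin{proof}
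On $\mathcal R$, the $k$th column of $(M-z)^{-1}$ has norm at most
\[
 \frac{1+\|G\|\,\|M\|}{|f_k|}\le\frac{2n\|G\|}{|f_k|},
\]
where $G$ is the resolvent of the corresponding minor; we used $\|G\|\ge1/n$. So
$z\notin\Gamma$ forces $|f_k|\le2n^{-78}\|G\|$ for some $k$. By \eqref{eq:W1},
$\bP(\mathcal R,\,z\notin\Gamma)\le Cn^{-71}$. Integrate over $z$ and apply Markov's
inequality.
\end{proof}

\subsection{Two close zeros}

\begin{lemma}\label{lem:twozeros}
Let $p$ be a polynomial of degree $n$ with at least two zeros, counted with
multiplicity, in a closed disc of radius $\delta$. Then $|p''|\ge|p|/(4\delta^2)$ on a
subset of this disc of area at least $\pi\delta^2/(4n)^2$.
\end{lemma}

\begin{proof}
Let $m$ be the maximum of $|p''|$ on the disc. Interpolation at the two zeros, with the
Hermite--Genocchi formula for the remainder, gives $|p|\le2\delta^2m$ there.
Bernstein's inequality gives $|p'''|\le nm/\delta$. Thus $|p''|\ge m/2$ at all points
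of the disc within $\delta/(2n)$ of a point where the maximum is attained. This set
contains a disc of radius $\delta/(4n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:energy}(a)]
Let $p(z)=\det(M-z)$. Its second derivative is the sum, over ordered pairs $k\ne l$, of
the principal minors of $M-z$ with the indices $k,l$ removed. Hence
\[
 \frac{p''(z)}{p(z)}=\sum_{k\ne l}\frac1{f_kf_{kl}} .
\]
In the setting of Proposition~\ref{prop:wegner}, \eqref{eq:W2} implies
\[
 \bP(|f|<n^{-90})\le Cn^{-170},\qquad
 \bE\bigl[|f|^{-3/2};\,|f|\ge n^{-90}\bigr]\le Cn^{10}.
\]
The variable $f_{kl}$ is determined by $M_{[n]\setminus\{k\}}$. We may therefore apply
these bounds first to $f_k$ and then to $f_{kl}$, retaining at each stage only the
regularity of the relevant minor. By Markov's inequality,
\[
 \bP\bigl(\mathcal R,\ |f_kf_{kl}|\le r\bigr)\le Cn^{-170}+Cn^{20}r^{3/2}.
\]
Take $r=4n^2\delta^2$ and sum over $k,l$. For almost every $|z|\le3\sqrt n$ we get
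\[
 \bP\bigl(\mathcal R,\ |p''(z)|\ge|p(z)|/(4\delta^2)\bigr)
 \le C(n^{-168}+n^{25}\delta^3).
\]
On $\mathcal R$ all eigenvalues lie in $|z|\le2\sqrt n$. Integrating over
$|z|\le3\sqrt n$ and using Lemma~\ref{lem:twozeros}, we find for $\delta\le1$ that
\[
 \bP\Bigl(\mathcal R,\ \min_{i\ne j}|\zeta_i-\zeta_j|\le\delta\Bigr)
 \le Cn^3\delta^{-2}(n^{-168}+n^{25}\delta^3).
\]
For $\delta=n^{-30}$ the right side is $O(n^{-2})$.
\end{proof}

\section{The logarithmic energy}\label{sec:energy}

Let $\sv_1\ge\dots\ge\sv_n$ denote singular values, and put
\[
 U_n(z)=\frac1n\log|\det(M-z)|,\qquad
 U_{n,\eps}(z)=\frac1n\sum_j\log\max\bigl(\sv_j(M-z),\eps\bigr).
\]
Let $U(z)=\int\log|z-w|\,d\Ell_\tau(w)$, a continuous function. The next two lemmas are
standard steps of Hermitization, cf.\ \cite{TV,NO}. We prove them because we need
uniformity in $z$, and case (S).

\subsection{Intermediate singular values}

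\begin{lemma}\label{lem:inter}
W.h.p., $\sv_{n-k}(M-z)\ge ck/n$ for all $|z|\le3\sqrt n$ and all $\sqrt n\le k<n$.
\end{lemma}

\begin{proof}
We first show that if $\Pi$ is a fixed orthogonal projection of rank at least $m$, and
$x=(X_{ij})_{j\ne i}$, then
\begin{equation}\label{eq:dist}
 \bP(\|\Pi x\|^2\le cm)\le Ce^{-cm}.
\end{equation}
We have $\bP(\|\Pi x\|\le r)^2\le\bP(\|\Pi\tilde x\|\le2r)$, where $\tilde x$ is the
difference of two independent copies of $x$. Multiplying the $\tilde x_j$ by
independent random signs does not change the law of $\tilde x$. Choose constants
$0<a<b$ such that each index belongs to $S=\{j:a\le|\tilde x_j|\le b\}$ with
probability at least $c$. By Chernoff's bound, $\sum_{j\in S}\Pi_{jj}\ge cm$ outside an
event of probability $e^{-cm}$.

Condition on $\tilde x$ and on the signs outside $S$. The norm of the projection is
then a convex $b$-Lipschitz function of the remaining signs, with mean square at least
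$a^2\sum_{j\in S}\Pi_{jj}$. By Talagrand's inequality \cite{Ta}, such a function
deviates from its median by more than $r$ with probability at most
$4e^{-r^2/(16b^2)}$. This proves \eqref{eq:dist}.

Fix $z$ and $k$, put $m=\lfloor k/2\rfloor$, and let $M'$ consist of the first $n-m$
rows of $M-z$. Let $h_i$ be the distance from row $i$ of $M'$ to the span of its other
rows. Deleting coordinate $i$ cannot increase this distance. After the deletion the
span is independent of row $i$ and has codimension at least $m$. So \eqref{eq:dist}
gives $h_i^2\ge cm/n$ for all $i$, outside an event of probability $Cne^{-cm}$. The
negative second moment identity \cite[Lemma~A.4]{TV} gives
\[
 m\,\sv_{n-2m}(M')^{-2}\le\sum_j\sv_j(M')^{-2}=\sum_ih_i^{-2}\le\frac{n^2}{cm}.
\]
Hence $\sv_{n-k}(M-z)\ge\sv_{n-2m}(M')\ge ck/n$. Take a union bound over $k$ and over
a $1/n$-net of the disc, and use that singular values are $1$-Lipschitz in $z$.
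\end{proof}

\subsection{Truncated potentials}

\begin{lemma}\label{lem:trunc}
There are continuous functions $U_\eps$, decreasing to $U$ locally uniformly as
$\eps\downarrow0$, such that $U_{n,\eps}\to U_\eps$ locally uniformly in probability
for each $\eps>0$.
\end{lemma}

\begin{proof}
Write $\tau=|\tau|e^{2i\phi}$. Take free standard semicircular elements $S_1,S_2$ in an
algebra with normalized trace $\operatorname{tr}$, and put
\[
 x_\tau=e^{i\phi}\Bigl(\sqrt{\tfrac{1+|\tau|}2}\,S_1+i\sqrt{\tfrac{1-|\tau|}2}\,S_2\Bigr),
 \qquad U_\eps(z)=\operatorname{tr}\log\max(|x_\tau-z|,\eps).
\]
The Brown measure of $x_\tau$ is $\Ell_\tau$ \cite{BL}. That is,
$\operatorname{tr}\log|x_\tau-z|=U(z)$ for all $z$. So $U_\eps\downarrow U$, and the
convergence is locally uniform by Dini's theorem.

Suppose first that $\xi_1,\xi_2$ are bounded and the diagonal is zero. Wigner's moment
method \cite[\S2.1]{AGZ} applies to any word in $M$ and $M^*$. The variance of its
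normalized trace tends to zero. In the mean, only closed walks that traverse each edge
of a tree once in each direction survive. An edge contributes $\tau$ if both of its
letters are $M$, $\bar\tau$ if both are $M^*$, and $1$ otherwise. The limits are
therefore the $*$-moments of $x_\tau$, and $U_{n,\eps}(z)\to U_\eps(z)$ in
probability.

In general, remove the diagonal and approximate $\xi_1,\xi_2$ in $L^2$ by bounded
centered variables of variance one. If $M'$ is the resulting matrix, the
Hoffman--Wielandt inequality shows that $U_{n,\eps}(z)$ changes by at most
$\eps^{-1}n^{-1/2}\|M-M'\|_{HS}$. By the law of large numbers this can be made
arbitrarily small w.h.p. Since $U_\eps(z)$ is continuous in $\tau$, pointwise
convergence follows. It is locally uniform because all the functions are
$\eps^{-1}$-Lipschitz in $z$.
\end{proof}

\subsection{Convergence of the energy}

\begin{proof}[Proof of Theorem~\ref{th:energy}(b), (c)]
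We work on the intersection of $\mathcal R$ with the events of
Theorem~\ref{th:energy}(a) and Lemmas~\ref{lem:Gamma} and \ref{lem:inter}. For
$z\in\Gamma$ and $\eps\le1$,
\[
 0\le U_{n,\eps}(z)-U_n(z)
 \le\frac{C\ell}{\sqrt n}+\frac1n\sum_{k\ge1}\log^+\frac{\eps n}{ck}
 \le\frac{C\ell}{\sqrt n}+C\eps .
\]
Taking $\eps=1$ shows that $U_n\ge-C$ on $\Gamma$. By Lemma~\ref{lem:trunc}, for every
fixed $R$,
\begin{equation}\label{eq:unif}
 \sup_{z\in\Gamma,\ |z|\le R}|U_n(z)-U(z)|\to0\quad\text{in probability}.
\end{equation}

Let $\nu_n=\frac1n\sum_i\delta_{\zeta_i}$. Schur's inequality gives
$\int|\zeta|^2d\nu_n\le4$. Hence $U_n=\int\log|\cdot-\zeta|\,d\nu_n(\zeta)$ is bounded
in $L^2$ on every fixed disc. By \eqref{eq:unif} and Lemma~\ref{lem:Gamma},
$U_n\to U$ in $L^1_{\rm loc}$ in probability. Taking Laplacians proves (b).

A disc of radius $n^{-31}$ has area greater than $n^{-69}$. So for each $i$ there is
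$z_i\in\Gamma$ with $|z_i-\zeta_i|\le n^{-31}$. The definition of $\Gamma$ gives
$|z_i-\zeta_i|\ge n^{-80}$. For $j\ne i$, part (a) shows that
$|z_i-\zeta_j|/|\zeta_i-\zeta_j|$ lies between $1-1/n$ and $1+1/n$. Therefore
\[
 \Lambda^{(i)}:=\frac1n\sum_{j\ne i}\log|\zeta_i-\zeta_j|=U_n(z_i)+O(\ell/n).
\]
By \eqref{eq:unif}, $\Lambda^{(i)}-U(\zeta_i)\to0$ in probability, uniformly over the
indices with $|\zeta_i|\le3$. For the other indices,
\[
 -C\le\Lambda^{(i)}\le\log(1+|\zeta_i|)+\int\log(1+|\zeta|)\,d\nu_n\le C|\zeta_i| .
\]
By Cauchy--Schwarz, they contribute at most $C\nu_n(|\zeta|>3)^{1/2}$ to
$\Lambda(M)=\frac1{n-1}\sum_i\Lambda^{(i)}$. This tends to zero by (b). We conclude
from (b) and \eqref{eq:quarter} that $\Lambda(M)\to\int U\,d\Ell_\tau=-\frac14$ in
probability.
\end{proof}

\section{The uniform law}\label{sec:uniform}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:energy}(a), applied at one value of $\la$, shows that the pencil is
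nondegenerate w.h.p. By \eqref{eq:key} and Theorem~\ref{th:energy}(c),
\[
 P^{\mu_n}(\la)-P^{\mu_n}(\la')\to0\quad\text{in probability}
\]
for almost every pair $(\la,\la')$. These differences thus tend to zero in
$\bP\otimes\si\otimes\si$-measure. They are bounded in $L^2$ by \eqref{eq:pot}, so they
tend to zero in $L^1$. Integrating over $\la'$ gives
$\bE\int|P^{\mu_n}+\frac12|\,d\si\to0$. The last identity in \eqref{eq:pot} now yields
$\int g\,d\mu_n\to\int g\,d\si$ in probability for every $g\in C_c^\infty(\bC)$. Since
$\mu_n$ and $\si$ are probability measures and $\si(\bC)=1$, this is weak convergence
on $\bCP^1$.

It remains to check cases (i)--(iv). By independence, $\widehat C_n(\la)$ is elliptic.
Let $V_A,V_B\subset\bC^2$ be the real spans of the supports of $(A_{12},A_{21})$ and
$(B_{12},B_{21})$. Condition (N) says that $V_A+\la V_B=\bC^2$.

In case (i), each of $V_A,V_B$ contains $l\times l$ for some real line
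$l\subset\bC$. So (N) holds for $\la$ outside one real line. In case (ii), (S) holds
for $\la\notin\bR$. In case (iii), $V_A=V_B=\{(x,\bar x):x\in\bC\}$, and
$V_A\cap\la V_B=0$ for $\la\notin\bR$.

In case (iv) we may assume, after exchanging $A$ and $B$, that $V_A\supset l\times l$
with $l=e^{i\phi}\bR$ and that $V_B=\{(y,\bar y):y\in\bC\}$. If
$(\la y,\la\bar y)\in l\times l$ with $y\ne0$, then $\la^2\in e^{2i\phi}\bR$. This
excludes only a null set of $\la$.
\end{proof}

\section{The orthogonal class: an exact law}\label{sec:GOE}

Normalize $A,B$ to have variance $1$ off the diagonal and $2$ on it. We count crossings
through their self-orthogonal eigenvectors, using the Kac--Rice formula. A related use
of this formula for non-Hermitian eigenvectors is developed in \cite{Fy}. The second
moment of a shifted $GOE$ determinant, which appears below, also governs the volume of
the real symmetric discriminant \cite{BKL}.

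\subsection{A determinant identity}

\begin{lemma}\label{lem:wick}
Let $W,W'$ be independent centered real symmetric Gaussian $m\times m$ matrices, both
with covariance
\[
 \bE W_{ij}W_{kl}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}+\delta_{ij}\delta_{kl}.
\]
Then $\bE|\det(W+\la W')|^2=(1+|\la|^2)^m\,\bE(\det W)^2$ for all $\la\in\bC$.
\end{lemma}

\begin{proof}
Put $V=W+\la W'$ and write
\[
 \det V=\frac1{m!}\sum\epsilon_{i_1\dots i_m}\epsilon_{j_1\dots j_m}
 V_{i_1j_1}\cdots V_{i_mj_m},
\]
where $\epsilon$ is the alternating symbol. Expand
$\bE[\det V\,\overline{\det V}]$ by Wick's formula. The quantity $\bE V_{ij}V_{kl}$ is
symmetric in $i$ and $k$, while $\epsilon$ is antisymmetric. So every pairing that
joins two factors of the same determinant sums to zero. The remaining pairings consist
of $m$ factors $\bE V_{ij}\overline{V_{kl}}=(1+|\la|^2)\,\bE W_{ij}W_{kl}$.
\end{proof}

\subsection{Counting isotropic eigenvectors}

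\begin{proof}[Proof of Theorem~\ref{th:GOE}]
Put $M=A+\la B$. The quadric $\mathcal Q=\{[v]\in\bCP^{n-1}:v^\T v=0\}$ is a complex
manifold of dimension $n-2$, on which $O(n)$ acts transitively. Consider
\[
 F(\la,[v])=Mv\bmod\bC v ,
\]
a holomorphic section of the bundle $\operatorname{Hom}(\bC v,\bC^n/\bC v)$ of rank
$n-1$ over $\bC\times\mathcal Q$. Its zeros are the isotropic eigenvectors of the
pencil. By orthogonal invariance it is enough to compute at
$v=(e_1+ie_2)/\sqrt2$.

\smallskip
\emph{Local form.}
Identify $\bC^n/\bC v$ with $\bC^{n-1}$ by $y\mapsto(v^\T y,y_3,\dots,y_n)$, and the
tangent space of $\mathcal Q$ with the span of $e_3,\dots,e_n$. Put
\[
 a_0=\frac{A_{11}-A_{22}}2+iA_{12},\qquad
 a_j=\frac{A_{j1}+iA_{j2}}{\sqrt2}\ \ (j\ge3),\qquad
 W_A=A_{\{3,\dots,n\}}-\frac{A_{11}+A_{22}}2\,I,
\]
and define $b_0,b_j,W_B$ in the same way from $B$. All of these are independent. The
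$a_j$ and $b_j$ are rotation-invariant complex Gaussians, and $W_A,W_B$ have the
covariance of Lemma~\ref{lem:wick} with $m=n-2$. In these coordinates
$F=(a_j+\la b_j)_{j\in\{0,3,\dots,n\}}$.

At a zero, $Mv=tv$ with $t=v^*Mv=(M_{11}+M_{22})/2$. The differential of $F$ there is
$(\dot\la,\dot v)\mapsto\dot\la Bv+(M-t)\dot v$ modulo $\bC v$. Since
$v^\T(M-t)=0$, it is block triangular, with determinant
\begin{equation}\label{eq:jac}
 \mathcal J=b_0\det(W_A+\la W_B).
\end{equation}

\smallskip
\emph{Zeros and crossings.}
At every point, $F$ is a surjective real linear function of $(A,B)$. By Sard's theorem,
almost surely $\mathcal J\ne0$ at every zero. Complex symmetric matrices of corank at
least two have codimension three. So the pairs $(A,B)$ for which some $A+\la B-t$ has
corank at least two lie in a proper complex algebraic subset, and almost surely this
does not occur. Also $B$ has simple spectrum almost surely, so $\infty$ is not a
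crossing.

Let $p(\la,t)=\det(M-t)$, and let $t$ be an eigenvalue of $M$ with eigenvector $v$.
The adjugate of $M-t$ equals $\gamma vv^\T$ with $\gamma\ne0$. Hence
\[
 \partial_tp=-\gamma\,v^\T v,\qquad \partial_\la p=\gamma\,v^\T Bv .
\]
Thus $t$ is a multiple eigenvalue exactly when $[v]\in\mathcal Q$. In that case $M$
preserves the flag $\bC v\subset\{y:v^\T y=0\}$, and acts as $t$ on its first and last
quotients. In the coordinates above,
\[
 p(\la,t')=(t-t')^2\det\bigl(W_A+\la W_B+t-t'\bigr).
\]
So $\mathcal J\ne0$ says that $\partial_\la p\ne0$ and $\partial_t^2p\ne0$. Exactly two
eigenvalues collide at $(\la,t)$, and the square of their difference has a simple zero.
It follows that $N\mu_n$ is almost surely the image of the counting measure on the
zeros of $F$ under the projection to $\la$.

\smallskip
\emph{The mean density.}
The Kac--Rice formula \cite[Thm.~6.2]{AW} applies to a $C^1$ Gaussian field whose value
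at each point has a nonsingular law and whose zeros are almost surely nondegenerate.
It gives the mean density of zeros as the density of $F$ at $0$ multiplied by
$\bE[\,|\mathcal J|^2\mid F=0\,]$. With respect to the invariant volume on
$\mathcal Q$, this does not depend on $[v]$.

The density of $F$ at $0$ is a constant times $(1+|\la|^2)^{-(n-1)}$. Further,
\[
 \bE\bigl[\,|b_0|^2\bigm|a_0+\la b_0=0\,\bigr]=\frac2{1+|\la|^2},
\]
and $W_A,W_B$ are independent of $F$ and $b_0$. By \eqref{eq:jac} and
Lemma~\ref{lem:wick}, the density of $\bE\mu_n$ is a constant times
\[
 (1+|\la|^2)^{-(n-1)}\cdot(1+|\la|^2)^{-1}\cdot(1+|\la|^2)^{n-2}=(1+|\la|^2)^{-2}.
\]
Since $\bE\mu_n$ has total mass one, it equals $\si$.
\end{proof}

\section{Open problems}\label{sec:problems}

\begin{enumerate}
\item Find the rate of convergence in Theorem~\ref{th:main} when more moments are
available, and decide whether the convergence is almost sure.

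\item Treat the elliptic matrices that satisfy neither (N) nor (S). An example is the
pencil formed by one real symmetric and one complex Hermitian matrix.

\item Determine the limit when the diagonal is scaled by $s_n\asymp\sqrt n$. The
crossover conjectured in \cite[\S8]{Sh} at this scale is not addressed here.

\item Describe the level crossings when the entries have infinite variance.
\end{enumerate}

\end{document}
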